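\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}[lemma]
\newenvironment{claimproof}{\par\noindent\emph{Proof:} }{\hfill$\lrcorner$\par\medskip}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dpq}{\textsc{Distance-$k$-to-$(pK_1+qK_2)$ Square Root}}
\newcommand{\vcroot}{\textsc{VC-$k$ Root}}
\newcommand{\mroot}{\textsc{Distance-$k$-to-Matching Square Root}}
\newcommand{\oneroot}{\textsc{Distance-$k$-to-Degree-One Square Root}}

\title{The Optimal Running Time for Finding Square Roots\\ Close to Degree One Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

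\begin{abstract}
We consider the problem of deciding whether an $n$-vertex graph has a square root that consists of $p$ isolated vertices and $q$ disjoint edges after the deletion of $k$ vertices. Golovach, Lima and Papadopoulos solved it in time $2^{2^{\Oh(k)}}\cdot n^{\Oh(1)}$ and excluded time $2^{2^{o(k)}}\cdot n^{\Oh(1)}$ under the Exponential Time Hypothesis (ETH). We determine the whole exponent up to a constant factor: the problem can be solved in time $2^{\Oh(\sqrt{k}\,2^k)}\cdot n^{\Oh(1)}$, and it cannot be solved in time $2^{o(\sqrt{k}\,2^k)}\cdot n^{\Oh(1)}$ unless ETH fails. The lower bound holds already for $p=0$. The case $q=0$, which asks for a root with a vertex cover of size $k$, turns out to be easier. We solve it in time $2^{2^k+k^{\Oh(1)}}\cdot n^{\Oh(1)}$, and show that under ETH this exponent is optimal up to a factor polynomial in $k$.
\end{abstract}

\section{Introduction}

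The \emph{square} $H^2$ of a graph $H$ has the vertices of $H$, and its edges join the pairs at distance one or two in $H$. If $G=H^2$, then $H$ is a \emph{square root} of $G$. Squaring is easy but hard to undo: Motwani and Sudan~\cite{MS94} showed that recognizing squares is NP-complete.

Much of the later work asks for a root in a prescribed class. Polynomial algorithms are known, for example, for roots that are trees~\cite{LS95}, bipartite graphs~\cite{Lau06}, outerplanar graphs or graphs of pathwidth at most two~\cite{GHKLP19}. Sparsity of the root is not sufficient, as Dvo\v{r}\'ak, Lahiri and Moore~\cite{DLM22} proved NP-hardness for roots that become planar after six vertex deletions. Among the parameterized results, Cochefert et al.~\cite{CCGKP16} gave a fixed-parameter algorithm for roots that are $k$ edge deletions away from a tree. Golovach, Lima and Papadopoulos~\cite{GLP} turned to vertex deletions and introduced the following problem.

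\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\dpq\\[3pt]
\emph{Input:} A graph $G$ on $n$ vertices and integers $p,q,k\ge 0$ with $p+2q+k=n$.\\[2pt]
\emph{Task:} Determine whether $G$ has a square root $H$ from which $k$ vertices can be deleted so that a copy of $pK_1+qK_2$ remains.
\end{minipage}}
\end{center}

\noindent
The cases $q=0$ and $p=0$ are called \vcroot{} and \mroot, respectively. In \oneroot, the values of $p$ and $q$ are not prescribed.

The main theorem of~\cite{GLP} is an algorithm with running time $2^{2^{\Oh(k)}}\cdot n^{\Oh(1)}$; the estimates in its proof give $2^{\Oh(k16^k)}\cdot n^{\Oh(1)}$. The same paper excludes time $2^{2^{o(k)}}\cdot n^{\Oh(1)}$ under the Exponential Time Hypothesis (ETH), using the lower bound of Chandran, Issac and Karrenbauer~\cite{CIK16} for \textsc{Biclique Cover}. Thus the exponent of the best running time is exponential in $k$, but these bounds do not determine even its base. We know of no published improvement of either bound.

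We show that the right exponent is $\Theta(\sqrt{k}\,2^k)$. In Theorem~\ref{thm:upper} we solve the problem deterministically in time
\[
2^{\Oh(\sqrt{k}\,2^k)}\cdot n^{\Oh(1)},
\]
and in Theorem~\ref{thm:lower} we prove that time $2^{o(\sqrt{k}\,2^k)}\cdot n^{\Oh(1)}$ is impossible under ETH. Both bounds also hold when $p=0$ and when $p$ and $q$ are not prescribed. The edges that remain after the deletion are essential for this lower bound, because \vcroot{} can be solved in time $2^{2^k+k^{\Oh(1)}}\cdot n^{\Oh(1)}$ (Theorem~\ref{thm:vcupper}). For this special case we prove that the base $2$ is still optimal, and leave a gap polynomial in $k$ in the exponent (Theorem~\ref{thm:vclower}).

Our algorithm shares with~\cite{GLP} the observation that remaining edges with the same attachments are interchangeable. It differs in what is guessed. We only guess vertices whose neighborhoods in the deleted set generate all other such neighborhoods by unions. There are $\Oh(2^k/\sqrt{k})$ of them, each costs $\Oh(k)$ bits, and the rest of the root is found by one perfect matching computation.

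The lower bounds encode adjacency by subsets of a ground set of logarithmic size. This idea underlies the double-exponential lower bounds of Cygan, Pilipczuk and Pilipczuk~\cite{CPP16} and of~\cite{CIK16}, and it is used with Sperner families by Foucaud et al.~\cite{FGKLIST24}. Such reductions can afford to lose a constant factor in the parameter, whereas for Theorem~\ref{thm:lower} we can only lose an additive constant. We store $\Theta(k)$ Boolean variables in each of $\Theta(2^k/\sqrt{k})$ members of one Sperner family, and use the same ground set a second time to connect these variables to the clauses. Packing logarithmically many variables into one choice is familiar from slightly superexponential lower bounds~\cite{LMS18}.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple. We write $N_G(v)$ and $N_G[v]$ for open and closed neighborhoods, and $N_G[A]=\bigcup_{v\in A}N_G[v]$. Vertices with equal closed neighborhoods are \emph{true twins}.

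A set $S\subseteq V(H)$ is a \emph{modulator} of $H$ if $H-S$ has maximum degree at most one. The \emph{label} of a vertex $v\notin S$ is $N_H(v)\cap S$. Its neighbor in $H-S$, if there is one, is its \emph{partner}. A \emph{solution} to an instance $(G,p,q,k)$ is a pair $(H,S)$ with $H^2=G$, $|S|=k$ and $H-S\cong pK_1+qK_2$. The following is immediate.

\begin{observation}\label{obs:square}
Let $S$ be a modulator of $H$.
\begin{enumerate}[label=(\roman*)]
\item Two vertices outside $S$ are adjacent in $H^2$ if and only if they are partners or their labels intersect.
\item Let $v\notin S$ have label $A$. Let $B$ be the label of its partner, or $B=\emptyset$ if it has no partner. Then $N_{H^2}(v)\cap S=N_{H[S]}[A]\cup B$.
\end{enumerate}
\end{observation}

\paragraph{Tails.}
A \emph{tail} at a vertex $s$ consists of two vertices $a,a'$ with $N(a)=\{s,a'\}$ and $N(a')=\{a\}$. The next lemma is a variant of a device of Motwani and Sudan~\cite{MS94}.

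\begin{lemma}\label{lem:tails}
Let $s$ have at least two tails in a graph $H_0$. Let $G$ be a graph on $V(H_0)$ in which the vertices of these tails have the same neighborhoods as in $H_0^2$. Then, in every square root $H$ of $G$, the vertex $s$ and the vertices of these tails have the same neighborhoods as in $H_0$.
\end{lemma}

\begin{proof}
For each tail we have $N_G[a']=\{s,a,a'\}$, so $s$ has an $H$-neighbor in each tail. Hence $sa'\notin E(H)$, as otherwise $a'$ would be adjacent in $G$ to a vertex of another tail. It follows that $sa,aa'\in E(H)$ and $N_H(a')=\{a\}$. Since $N_H[a]\subseteq N_G[a']$, we get $N_H(a)=\{s,a'\}$. Finally, $N_H[s]=N_G[a]\setminus\{a'\}=N_{H_0}[s]$.
\end{proof}

\paragraph{Exponential Time Hypothesis.}
ETH states that, for some $\delta>0$, \textsc{3-SAT} on $\nu$ variables cannot be solved in time $\Oh(2^{\delta\nu})$. We call a CNF formula \emph{sparse} if each clause has one, two or three literals and each variable has at most three occurrences. The Sparsification Lemma, followed by the usual replacement of each variable by a cycle of implications, gives the following.

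\begin{proposition}[\cite{IPZ01}]\label{prop:eth}
Unless ETH fails, satisfiability of sparse formulas on $\nu$ variables cannot be decided in time $2^{o(\nu)}$.
\end{proposition}

\section{\dpq}\label{sec:upper}

The problem is trivial for $k=0$, so we assume that $k\geq1$.

\subsection{Structural lemmas}

We first show that few labels generate all the others. The bound follows from Kleitman's theorem on union-free families~\cite{Kle76}; we include a short proof by random chains.

\begin{lemma}\label{lem:generators}
Every family $\Lambda$ of subsets of a $k$-element set has a subfamily $\Lambda_0$ of size at most
\[
g(k)=4\binom{k}{\lfloor k/2\rfloor}+\lceil 2^ke^{-k/8}\rceil=\Oh(2^k/\sqrt{k})
\]
such that each member of $\Lambda$ is a (possibly empty) union of members of $\Lambda_0$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ consist of the sets $A\in\Lambda$ that have an element $s_A$ belonging to no member of $\Lambda$ properly contained in $A$. By induction on the size, each member of $\Lambda$ is a union of members of $\Lambda_0$.

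Order the ground set uniformly at random. For $A\in\Lambda_0$ with $|A|\ge k/4$, let $E_A$ be the event that $A$ is an initial segment and $s_A$ is among the first $\lceil k/4\rceil$ elements. Its probability is at least $\frac14\binom{k}{\lfloor k/2\rfloor}^{-1}$. If $E_A$ and $E_B$ both hold for $A\neq B$, then, say, $B\subsetneq A$, and $s_A\in B$ because $|B|\ge\lceil k/4\rceil$. This contradicts the choice of $s_A$. So the events are disjoint, and there are at most $4\binom{k}{\lfloor k/2\rfloor}$ of them. By Hoeffding's inequality, at most $2^ke^{-k/8}$ sets have size less than $k/4$.
\end{proof}

The next lemma lets us guess a vertex at a cost that does not depend on $n$.

\begin{lemma}\label{lem:symmetry}
Given $G$ and integers $k,t\ge1$, one can list $(4^k+t)^{\Oh(t)}$ sets of at most $t$ vertices in time $(4^k+t)^{\Oh(t)}\cdot n^{\Oh(1)}$ so that the following holds. If $G$ has a square root with a modulator of size $k$, then every set of at most $t$ vertices is mapped onto a listed set by an automorphism of $G$.
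\end{lemma}

\begin{proof}
For $X\subseteq V(G)$, define a graph $R_X$ on $V(G)\setminus X$. Two vertices are adjacent in $R_X$ if one is mapped to the other by an automorphism of $G$ that fixes $X$ pointwise and moves at most four vertices. This graph can be computed in polynomial time. Let $D=k+t+2^k+4^k$. We first list the empty set. For each listed $X$ such that $|X|<t$ and $R_X$ has at most $D$ components, we select one vertex $v$ from each component and list $X\cup\{v\}$. This produces at most $(t+1)D^t$ sets.

Suppose that $G=H^2$, where $H$ has a modulator $S$ of size $k$, and let $|X|<t$. Consider the vertices outside $S\cup X$ that have no partner in $X$. Classify them by their label, by whether they have a partner, and by the label of that partner. There are at most $2^k+4^k$ classes. Let $u,v$ be in the same class. Exchange $u$ and $v$, and if they have partners outside $\{u,v\}$, exchange these as well. This is an automorphism of $H$, hence of $G$, and it fixes $X$ pointwise. Thus each class is a clique of $R_X$. At most $k+t$ vertices of $R_X$ are in no class, so $R_X$ has at most $D$ components.

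Now use induction on the size of the set. Given $Y\cup\{y\}$ with $y\notin Y$, first map $Y$ onto a listed set $X$. A composition of automorphisms fixing $X$ pointwise then takes the image of $y$ to the vertex selected in its component of $R_X$.
\end{proof}

\subsection{The algorithm}

A \emph{core} is a triple $(X,S,F)$, where $S\subseteq X\subseteq V(G)$, $|S|=k$, and $F$ is a square root of $G[X]$ with modulator $S$. The labels of the vertices of $F-S$ are the \emph{core labels}. A solution $(H,S)$ \emph{extends} the core if $H[X]=F$, no edge of $H$ joins $X\setminus S$ to $V(G)\setminus X$, and every label in $H$ is a union of core labels.

\begin{lemma}\label{lem:extend}
One can decide in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ whether some solution extends a given core.
\end{lemma}

\begin{proof}
Call $A\subseteq S$ \emph{admissible} for a vertex $v\notin X$ if
\begin{itemize}
\item $A$ is a union of core labels and a clique of $G$, and
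\item for each $x\in X\setminus S$, the set $A$ intersects the label of $x$ if and only if $vx\in E(G)$.
\end{itemize}
In a solution extending the core, the label of $v$ is admissible for $v$. We therefore reject if some vertex has no admissible set.

\begin{claim}
Let $u,v\notin X$. If $A,A'$ are admissible for $u$ and $B,B'$ are admissible for $v$, then $A\cap B\ne\emptyset$ if and only if $A'\cap B'\neq\emptyset$.
\end{claim}
\begin{claimproof}
The sets $A$ and $A'$ intersect the same core labels, and $B$ is a union of core labels. So $A$ intersects $B$ if and only if $A'$ does. For the same reason, $B$ intersects $A'$ if and only if $B'$ does.
\end{claimproof}

We may thus call a pair of vertices of $G-X$ \emph{covered} if their admissible sets intersect. We reject if some covered pair is not an edge of $G$. An edge of $G-X$ that is not covered is \emph{forced}. A vertex $v\notin X$ is \emph{free} if it has an admissible set $A$ with $N_G(v)\cap S=N_{F[S]}[A]$. An edge $uv$ of $G-X$ is \emph{usable} if there are sets $A$ and $B$, admissible for $u$ and $v$ respectively, such that
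\[
N_G(u)\cap S=N_{F[S]}[A]\cup B\qquad\text{and}\qquad N_G(v)\cap S=N_{F[S]}[B]\cup A.
\]
All of this can be computed in time $4^k\cdot n^{\Oh(1)}$. Let $p'$ be $p$ minus the number of isolated vertices of $F-S$. We reject if $p'<0$.

\begin{claim}
Some solution extends the core if and only if $G-X$ has a matching $M$ of usable edges that contains all forced edges and leaves exactly $p'$ vertices unmatched, all of them free.
\end{claim}
\begin{claimproof}
If $(H,S)$ extends the core, then $M=E(H-X)$ has these properties by Observation~\ref{obs:square}.

Conversely, given $M$, construct $H$ from $F$ and $M$ by giving each vertex outside $X$ a label as follows. The two ends of an edge of $M$ get a pair of sets witnessing that it is usable. An unmatched vertex gets a set witnessing that it is free. We check that $H^2=G$. The two graphs agree on $X$, since $F^2=G[X]$ and the new labels are cliques of $G$. They agree between $V(G)\setminus X$ and $X\setminus S$ by admissibility, and between $V(G)\setminus X$ and $S$ by Observation~\ref{obs:square}(ii). A pair outside $X$ is adjacent in $H^2$ if and only if it is covered or belongs to $M$, and these pairs are exactly the edges of $G-X$. Finally, $H-S$ has $p$ isolated vertices, and hence $q$ edges.
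\end{claimproof}

To find $M$, check that the forced edges are usable and disjoint, and remove their ends. To the graph of usable edges on the remaining vertices of $G-X$, add $p'$ independent vertices adjacent to all remaining free vertices. The matching $M$ exists if and only if this graph has a perfect matching, which is decidable in polynomial time~\cite{Edm65}.
\end{proof}

\begin{theorem}\label{thm:upper}
There is a deterministic algorithm for \dpq{} with running time $2^{\Oh(\sqrt{k}\,2^k)}\cdot n^{\Oh(1)}$.
\end{theorem}

\begin{proof}
Let $t=k+2g(k)+2\binom{k}{2}=\Oh(2^k/\sqrt{k})$. For each set $X$ listed by Lemma~\ref{lem:symmetry}, enumerate all cores $(X,S,F)$ and apply Lemma~\ref{lem:extend}. Accept if some core can be extended. There are at most $2^t$ choices for $S$, at most $2^{kt}$ choices for the edges of $F$ incident with $S$, and at most $t^t$ choices for its other edges. The running time is therefore $2^{\Oh(kt)}\cdot n^{\Oh(1)}$, as required. The algorithm accepts only if there is a solution.

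Let $(H,S)$ be a solution. Apply Lemma~\ref{lem:generators} to the family of its labels, and mark one vertex with label $A$ for each $A\in\Lambda_0$. For each pair of vertices of $S$ with a common neighbor outside $S$, mark one such neighbor. Let $X$ consist of $S$, the marked vertices and their partners. Then $|X|\le t$. Two vertices of $X$ with a common neighbor outside $X$ both lie in $S$, so they also have a marked common neighbor. Hence $H[X]^2=G[X]$, and $(H,S)$ extends the core $(X,S,H[X])$. Automorphisms of $G$ map solutions to solutions, so by Lemma~\ref{lem:symmetry} we may assume that $X$ is listed. Thus the algorithm accepts.
\end{proof}

Trying all values of $p$ and $q$ gives the same bound for \oneroot.

\section{A lower bound for \dpq}\label{sec:lower}

We reduce a sparse formula $\varphi$ on $\nu$ variables to $2^{o(\nu)}$ instances with $\sqrt{k}\,2^k=\Oh(\nu)$.

Apart from a constant number of vertices, the modulator will consist of two sets $L$ and $Z$. The neighborhoods of the vertices of $L$ are the same in all square roots, and those of the vertices of $Z$ encode an assignment. The variables are grouped into registers, each storing a subset of $Z$. To make the square independent of the assignment, we complete the stored sets by subsets of $L$ to an antichain (Section~\ref{sec:registers}). We then connect variables to clauses by paths of constant length, along which the edges outside the modulator alternate (Section~\ref{sec:wires}). There can be far more than $2^{|L|}$ such paths. They can still be told apart, because a vertex can be at distance one, two, or more than two from each element of $L$.

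Fix $b=121$. For a positive integer $f$, put
\[
r=(b+1)f\qquad\text{and}\qquad \rho=\frac12\binom{r}{r/2}.
\]
Take the least $f$ with $\rho f\ge\nu$. By adding unused variables, which increases $\nu$ by at most a constant factor, we may assume that
\begin{equation}\label{eq:size}
\nu=\rho f=\Theta(\sqrt{r}\,2^r).
\end{equation}
We also assume that $f$ is sufficiently large. Let $L_1,\dots,L_b,Z$ be disjoint sets of size $f$. Let $L=L_1\cup\dots\cup L_b$ and $L_0=L_{b+1}=\emptyset$. Take a set of $\rho$ \emph{registers}, and name the variables $(x,z)$, where $x$ is a register and $z\in Z$. We describe an assignment by the sets $Y_x=\{z\in Z: (x,z)\text{ is true}\}$.

\subsection{Placing the registers}\label{sec:registers}

An \emph{addressing} gives each register $x$ a set $A_x\subseteq L$, so that no set is given to more than $2^f$ registers. An assignment is \emph{balanced} for this addressing if the sets $A_x\cup Y_x$ are pairwise distinct and all have size $r/2$. We obtain balanced assignments by pairwise independent hashing~\cite{CW79}.

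\begin{lemma}\label{lem:place}
In time $2^{o(\nu)}$ one can list formulas, each obtained from $\varphi$ by negating some variables and each equipped with an addressing, such that if $\varphi$ is satisfiable, then some listed formula has a balanced satisfying assignment.
\end{lemma}

\begin{proof}
Identify the subsets of $L\cup Z$ with the elements of the field of order $2^r$, so that addition is symmetric difference. Identify the registers with distinct field elements. Let $\ell=4r(r+1)$, and let $\mathcal{H}$ be the family of all maps
\[
h(x)=\alpha_{i(x)}x+\beta_{i(x)},
\]
where $\alpha_1,\beta_1,\dots,\alpha_\ell,\beta_\ell$ are field elements and $i(x)\in\{1,\dots,\ell\}$ for each register $x$. It has at most $4^{r\ell}\ell^{\rho}=2^{\Oh(\rho\log f)}=2^{o(\nu)}$ members.

We claim that for every assignment there is $h\in\mathcal H$ such that the sets $h(x)+Y_x$ are distinct and have size $r/2$. We place the registers on distinct sets of this size in rounds. There are $2\rho$ such sets, so at least $\rho$ are unoccupied at any time. In a round, choose $\alpha$ and $\beta$ independently and uniformly at random. The points $\alpha x+\beta+Y_x$ are uniform and pairwise independent. Place an unplaced register on its point if this point is an unoccupied set of size $r/2$ and differs from the points of all other registers. This happens with probability at least
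\[
\frac{\rho}{2^r}\Bigl(1-\frac{\rho}{2^r}\Bigr)\ \ge\ \frac{1}{4(r+1)},
\]
where we used $2^r/(r+1)\le 2\rho\le 2^r$. So some choice of $\alpha,\beta$ places at least this fraction of the unplaced registers. After $\ell$ such rounds, at most $\rho e^{-r}<1$ registers are unplaced. Letting $i(x)$ be the round in which $x$ was placed proves the claim.

For each $h\in\mathcal H$, put $A_x=h(x)\cap L$ and negate the variables $(x,z)$ with $z\in h(x)\cap Z$. List the result if the sets $A_x$ form an addressing. Suppose that $(Y_x)$ satisfies $\varphi$, and take $h$ from the claim. The sets $Y'_x=Y_x+(h(x)\cap Z)$ satisfy the new formula, and the sets $A_x\cup Y'_x=h(x)+Y_x$ are distinct and have size $r/2$. In particular, at most $2^f$ registers share a set $A_x$, so this formula is listed.
\end{proof}

\subsection{Wiring the clauses}\label{sec:wires}

Fix a sparse formula with an addressing. An occurrence $o$ of a variable $(x,z)$ has a \emph{sign}, which is $+$ or $-$, and a \emph{position} in its clause, which is $1$, $2$ or $3$. We write $z_o=z$. We put $A_o=A_x$ if $o$ is positive, and $A_o=L\setminus A_x$ if it is negative. Any one set equals $A_o$ for at most $D=6f2^f$ occurrences $o$.

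A \emph{word} is a pair $(A,B)$ of disjoint subsets of $L$. A \emph{wiring} gives each clause $j$ a word $(A_j,B_j)$, and each occurrence $o$ a word $(A_o,B_o)$ with the prescribed first set.

For each clause $j$ we define an auxiliary tree $T_j$. It consists of a path $v_o^0v_o^1\cdots v_o^b$ for each occurrence $o$ in $j$. These paths share their last vertex, the \emph{center}, and are otherwise disjoint. The word of $v_o^i$ agrees with the word of $j$ on $L_1\cup\dots\cup L_i$ and with the word of $o$ on the rest of $L$. We call $v_o^i$ \emph{even} or \emph{odd} according to the parity of $i$; the center is odd. If $v=v_o^i$ has the word $(A,B)$, we define
\[
\lambda(v)=\begin{cases}A&\text{if $v$ is even,}\\ B&\text{if $v$ is odd,}\end{cases}
\qquad \omega(v)=L_i\cup L_{i+1},\qquad \sigma(v)=A\cup B\cup\omega(v).
\]
In the reduction, $\lambda(v)$ and $\sigma(v)$ will be the neighborhoods of $v$ in $L$ in the root and in the square, respectively. The set $\omega(v)$ will be within distance two of $v$ regardless of its partner. Accordingly, we say that $u$ and $v$ \emph{fit} if
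\[
\sigma(u)=\lambda(u)\cup\lambda(v)\cup\omega(u)\qquad\text{and}\qquad
\sigma(v)=\lambda(u)\cup\lambda(v)\cup\omega(v).
\]
The vertices $v_o^{i-1}$ and $v_o^i$ fit: they have different parities, their words agree outside $L_i$, and $L_i\subseteq\omega(v_o^{i-1})\cap\omega(v_o^i)$. A \emph{conflict} is a pair of an even and an odd vertex that fit and belong to different trees.

\begin{lemma}\label{lem:wire}
A wiring with at most $2^{bf}$ conflicts can be found in time $\nu^{\Oh(1)}$.
\end{lemma}

\begin{proof}
Choose each $A_j\subseteq L$ uniformly at random. Put each element of $L\setminus A_j$ into $B_j$, and each element of $L\setminus A_o$ into $B_o$, with probability $1/4$. All these choices are made independently.

Fix an even index $i$ and an odd index $i'$, and let $W=L_i\cup L_{i+1}\cup L_{i'}\cup L_{i'+1}$. Let $o$ and $o'$ be occurrences in different clauses, and let $(A,B)$ and $(A',B')$ be the words of $v_o^i$ and $v_{o'}^{i'}$. If these vertices fit, then each $s\in L\setminus W$ belongs to all or to none of the sets
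\[
A\cup B,\qquad A\cup B',\qquad A'\cup B'.
\]
These events are independent for different $s$. Conditioned on the membership of $s$ in $A$ and in $A'$, the event for $s$ has the following probability:
\[
\begin{array}{c|cc}
 & s\in A' & s\notin A'\\ \hline
s\in A & 1 & 1/4\\
s\notin A & 0 & 5/8
\end{array}
\]
The entries sum to $15/8$. The unconditional probability is a function of the membership of $s$ in $A_o$ and in $A_{o'}$, and this function depends only on $s$, $i$ and $i'$. Its table is obtained from the one above by averaging the rows if $v_o^i$ uses its clause word at $s$, and averaging the columns if $v_{o'}^{i'}$ does. Averaging preserves the sum of the four entries.

Now sum over all $o$ and $o'$. Each pair of subsets of $L$ arises as $(A_o,A_{o'})$ at most $D^2$ times. Since $|W|\le4f$ and $(15/8)^{121}<2^{110}$, the expected number of conflicts with indices $i$ and $i'$ is at most
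\[
D^2\cdot4^{|W|}\cdot(15/8)^{|L\setminus W|}\ \le\ 36f^22^{2f}\cdot2^{8f}\cdot2^{110f}\ =\ 36f^22^{120f}.
\]
There are constantly many pairs $i,i'$. So, for large $f$, the expected number of conflicts is at most $2^{121f}=2^{bf}$.

The choices for one clause and its occurrences have $2^{\Oh(f)}=\nu^{\Oh(1)}$ outcomes, and each possible conflict depends on the choices for two clauses. Hence the method of conditional expectations, applied clause by clause, finds the required wiring in polynomial time.
\end{proof}

\subsection{The reduction}

\begin{lemma}\label{lem:graph}
Given a sparse formula $\psi$ with an addressing and a wiring without conflicts, one can construct in time $\nu^{\Oh(1)}$ a graph $G$ and an integer $k=r+\Oh(1)$ such that $q=(|V(G)|-k)/2$ is an integer and:
\begin{enumerate}[label=(\alph*)]
\item if $\psi$ has a balanced satisfying assignment, then $(G,0,q,k)$ has a solution;
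\item if $G$ has a square root with a modulator of size at most $k$, then $\psi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
We call $v_o^0$ the \emph{source} and $v_o^1$ the \emph{probe} of the occurrence $o$. A source inherits the sign and the register of its occurrence. For each $o$, introduce a \emph{spare} vertex $\bar v_o$ with $\lambda(\bar v_o)=B_o$ and $\omega(\bar v_o)=\sigma(\bar v_o)=L$. If the number of clauses is odd, introduce one more spare, with $\lambda=\emptyset$ and $\omega=\sigma=L$. The spare $\bar v_o$ fits $v_o^0$, and any two spares fit. The spares and the vertices of the trees $T_j$ are the \emph{gadget vertices}.

For $i<b$, the \emph{type} of $v_o^i$ consists of the position of $o$, the sign of $o$, and $i$. The centers form one further type, and the spares another. The set $\omega(v)$ depends only on the type $\tau$ of $v$, and we also denote it by $\omega(\tau)$. No tree contains two vertices of the same type.

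The set $C$ of \emph{control vertices} consists of $d,c_+,c_-,c'_+,c'_-$, a vertex $w_\tau$ for each type $\tau$, and a vertex $t_\tau$ for each type $\tau$ of odd vertices. Its size is bounded by a constant. Let $S=L\cup Z\cup C$ and $k=|S|$. For each $z\in Z$, introduce $2k$ \emph{guards of $z$}.

We define a graph $H_0$ on $S$, the gadget vertices and the guards. It has the following edges; note that the edges of the trees $T_j$ are not among them.
\begin{itemize}
\item Each gadget vertex $v$ is joined to $\lambda(v)$.
\item The probe of $o$ is joined to $Z\setminus\{z_o\}$. Each gadget vertex that is neither a source nor a probe is joined to all of $Z$.
\item Each guard of $z$ is joined to $z$, and $d$ is joined to $L\cup Z$.
\item For each sign $\varepsilon$, both $c_\varepsilon$ and $c'_\varepsilon$ are joined to all sources of sign $\varepsilon$. In addition, $c_\varepsilon$ is joined to all guards, and $c'_\varepsilon$ to all gadget vertices that are not sources.
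\item The vertex $w_\tau$ is joined to the gadget vertices of type $\tau$, to $\omega(\tau)$, and to all other control vertices except $t_\tau$.
\item The vertex $t_\tau$ is joined to each vertex that has a neighbor of type $\tau$ in its tree.
\end{itemize}
We complete $H_0$ by attaching $2k$ tails to each vertex of $L\cup C$. The graph $G$ is obtained from $H_0^2$ by adding the edges
\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item from each gadget vertex $v$ to $\sigma(v)\cup Z\cup C$, and
\item between any two sources of opposite signs that belong to different registers.
\end{enumerate}
Each occurrence contributes $b+1$ gadget vertices other than the center. So the number of gadget vertices is even, and so is $|V(G)|-k$. The following properties can be read off from the construction.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item Two gadget vertices are nonadjacent in $G$ if and only if they are sources of opposite signs in the same register.
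\item Each gadget vertex $v$ has $N_G(v)\cap L=\sigma(v)$.
\item In $G$, a guard of $z$ is adjacent to $d$ and to all sources. It is adjacent to no vertex of $Z\setminus\{z\}$, and to no probe of an occurrence $o$ with $z_o=z$.
\end{enumerate}
For (P1), observe that two gadget vertices share the $H_0$-neighbor $c'_+$ or $c'_-$ unless they are sources of opposite signs. Such sources share no neighbor in $C\cup Z$, and their sets $\lambda$ are complementary if they belong to the same register.

\begin{claim}
Statement (a) holds.
\end{claim}
\begin{claimproof}
Let $(Y_x)$ be a balanced satisfying assignment. We obtain $H$ by adding two kinds of edges to $H_0$. First, join each positive source of a register $x$ to $Y_x$, and each negative one to $Z\setminus Y_x$. The source of $o$ is then adjacent to $z_o$ exactly when the literal of $o$ is true. Second, select a true occurrence in each clause. For a selected occurrence $o$, add
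\[
v_o^0v_o^1,\ v_o^2v_o^3,\ \dots,\ v_o^{b-1}v_o^b,
\]
and for any other occurrence $o$, add
\[
\bar v_ov_o^0,\ v_o^1v_o^2,\ \dots,\ v_o^{b-2}v_o^{b-1}.
\]
Match the remaining spares among themselves, and for each $z$ match the guards of $z$ among themselves. Then $H-S\cong qK_2$, and matched gadget vertices fit.

We show that $E(G)\subseteq E(H^2)$. Let $v$ be a gadget vertex of type $\tau$. It is within distance two of every vertex of $\sigma(v)$, because it fits its partner and is adjacent to $w_\tau$. Through $w_\tau$ it also reaches all control vertices other than $t_\tau$. If $t_\tau$ exists, then $v$ is odd, so its partner is a neighbor in its tree and is adjacent to $t_\tau$. Every vertex of $Z$ is adjacent to $v$ or to its partner. This is clear unless the two are the source and the probe of an occurrence $o$; in that case $o$ is selected, so the source is adjacent to $z_o$. This gives (E1).

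For (E2), put $P_x=A_x\cup Y_x$. A positive source of $x$ is joined to $P_x$, and a negative source of $y\ne x$ is joined to $(L\cup Z)\setminus P_y$. These sets intersect, because $P_x$ and $P_y$ are distinct and have the same size.

For the other inclusion, consider the paths of length at most two in $H$ that use a new edge.

An edge between two guards of the same vertex creates no new pair at distance at most two. If gadget vertices $u$ and $v$ are matched, then $uv\in E(G)$ by (P1). The other neighbors of $v$ lie in $\lambda(v)\cup Z\cup C\subseteq\sigma(u)\cup Z\cup C$, so they are adjacent to $u$ in $G$.

It remains to consider a new edge between a source $v=v_o^0$, of sign $\varepsilon$, and a vertex $z\in Z$. It belongs to $G$ by (E1). The other neighbors of $z$ are $d$, guards and gadget vertices, and none of them is a source of the opposite sign in the register of $v$. They are adjacent to $v$ in $G$ by (E1), (P3) and (P1). The partner of $v$ is adjacent to $z$ in $G$ by (E1). Each remaining neighbor of $v$ has a common neighbor with $z$ already in $H_0$. This common neighbor is $d$ for the vertices of $L\cup Z$ and for the vertex $w_\tau$ adjacent to $v$. It is a guard of $z$ for $c_\varepsilon$. It is $v_o^2$ for $c'_\varepsilon$ and for $t_{\tau'}$, where $\tau'$ is the type of $v_o^1$. Hence $H^2=G$.
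\end{claimproof}

\begin{claim}
Statement (b) holds.
\end{claim}
\begin{claimproof}
Let $H$ be a square root of $G$ with a modulator of size at most $k$. By Lemma~\ref{lem:tails}, the vertices of $L\cup C$ and of the tails have the same neighborhoods in $H$ as in $H_0$. We use this throughout.

A guard of $z$ is adjacent to $d$ in $G$ but not in $H$, and their common neighbor in $H$ can only lie in $Z$. By (P3) it is $z$. So $z$ is adjacent in $H$ to all its guards. By (P3) again, $Z$ is independent in $H$, and the probe of an occurrence $o$ is not adjacent to $z_o$ in $H$. Moreover, each vertex of $S$ has degree at least $2k>k+1$ in $H$, so it belongs to the modulator. The modulator is therefore $S$.

Let $u$ be an odd vertex, of type $\tau$. It is adjacent to $t_\tau$ in $G$ but not in $H$. The $H$-neighbors of $t_\tau$ that are not gadget vertices are tail vertices and the vertices $w_{\tau'}$ with $\tau'\ne\tau$, and none of these is adjacent to $u$. Thus $u$ has a partner $v$, which is an even vertex with a neighbor of type $\tau$ in its tree. By Observation~\ref{obs:square}(ii),
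\[
N_G(u)\cap L=\lambda(u)\cup\omega(u)\cup\lambda(v),
\]
and the same holds with $u$ and $v$ exchanged. By (P2), $u$ and $v$ fit. There are no conflicts, so they belong to the same tree, in which $u$ is the only vertex of type $\tau$. We conclude that every odd vertex has a neighbor in its tree as its partner.

Consider a clause. The partner of its center is $v_o^{b-1}$ for some occurrence $o$ in the clause. Then the partner of $v_o^{b-2}$ must be $v_o^{b-3}$, and, continuing along the path, the partner of the probe $v_o^1$ is the source $v_o^0$. The probe is adjacent to $z_o$ in $G$ but not in $H$, so they have a common neighbor in $H$. The only neighbor of $z_o$ in $S$ is $d$, which is not adjacent to the probe. Hence $v_o^0z_o\in E(H)$.

Set $(x,z)$ to true if and only if some positive source of the register $x$ is adjacent to $z$ in $H$. If the occurrence $o$ found above is positive, its literal is true. If it is negative, then by (P1) no positive source of its register is adjacent to $z_o$ in $H$, so again its literal is true. Thus every clause is satisfied.
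\end{claimproof}

The two claims prove the lemma.
\end{proof}

\begin{theorem}\label{thm:lower}
Unless ETH fails, no algorithm with running time $2^{o(\sqrt{k}\,2^k)}\cdot n^{\Oh(1)}$ solves \dpq. The same holds for \mroot{} and \oneroot.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:place} to $\varphi$, and apply Lemma~\ref{lem:wire} to each listed formula. The clauses whose trees take part in a conflict contain at most $6\cdot2^{bf}=6\cdot 2^{r-f}$ variables, which is $o(\nu)$ by~\eqref{eq:size}. Try all assignments to these variables. For each of them, delete the satisfied clauses and the false literals, and discard the attempt if a clause becomes empty. All clauses involved in conflicts disappear, so the inherited wiring of the remaining formula $\psi$ has no conflicts. Apply Lemma~\ref{lem:graph} to $\psi$.

In time $2^{o(\nu)}$ we obtain $2^{o(\nu)}$ instances, each of size $\nu^{\Oh(1)}$. They satisfy $\sqrt{k}\,2^k=\Theta(\nu)$, by~\eqref{eq:size} and because $k=r+\Oh(1)$.

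If $\varphi$ is satisfiable, then some listed formula has a balanced satisfying assignment. For the attempt that agrees with it, this assignment also satisfies $\psi$. By Lemma~\ref{lem:graph}(a), the corresponding instance is a \textsc{Yes}-instance of all three problems. Conversely, if some instance is a \textsc{Yes}-instance of any of the three problems, then its formula $\psi$ is satisfiable by Lemma~\ref{lem:graph}(b), and hence so is $\varphi$. An algorithm as in the statement would thus decide $\varphi$ in time $2^{o(\nu)}$, contradicting Proposition~\ref{prop:eth}.
\end{proof}

\section{\vcroot}\label{sec:vc}

When $q=0$, we need not guess which vertex receives which label. This can be left to an isomorphism test. We use the theorem of Babai~\cite{Bab16} that isomorphism of (vertex-colored) graphs on $N$ vertices can be decided in time $2^{(\log N)^{\Oh(1)}}$.

\begin{theorem}\label{thm:vcupper}
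There is a deterministic algorithm for \vcroot{} with running time $2^{2^k+k^{\Oh(1)}}\cdot n^{\Oh(1)}$.
\end{theorem}

\begin{proof}
We may assume that $G$ has no isolated vertices and that $1\le k\le n$. Apply Lemma~\ref{lem:symmetry} with $t=k+\binom k2$, and consider each listed set $X$ and each $S\subseteq X$ of size $k$. Let $G'$ be the subgraph of $G$ induced by $X$ together with one vertex outside $X$ from each true twin class not contained in $X$. Discard the choice if $G'$ has an isolated vertex or more than $2^k+t$ vertices.

Enumerate all graphs $F$ obtained as follows. Take a graph on $X$ with vertex cover $S$ and a family $\Lambda$ of subsets of $S$, and add one vertex with neighborhood $A$ for each $A\in\Lambda$. There are at most $2^{kt}\cdot2^{2^k}$ such graphs. Accept if, for some $F$, there is an isomorphism from $F^2$ to $G'$ that fixes $X$ pointwise. Each test takes time $2^{k^{\Oh(1)}}$, which gives the claimed running time.

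If we accept, then $G'$ has a square root with vertex cover $S$ in which all labels are nonempty. Giving each vertex of $V(G)\setminus V(G')$ the label of its retained twin outside $X$ yields a square root of $G$ with vertex cover $S$.

Conversely, let $H$ be a square root of $G$ with a vertex cover $S$ of size $k$. Let $X$ consist of $S$ and one common neighbor for each pair in $S$ that has one. By Lemma~\ref{lem:symmetry}, we may assume that $X$ is listed. Then $G'$ has no isolated vertex, and $H[V(G')]$ is a square root of $G'$. Vertices with the same label are true twins in $G$, so the vertices of $G'-X$ have distinct labels. Thus a copy of $H[V(G')]$ is enumerated, and we accept.
\end{proof}

For the lower bound we route the occurrences of variables through a hypercube, using the Bene\v{s} network.

\begin{proposition}[\cite{Ben65}; see also {\cite[Section~3.2]{Lei92}}]\label{prop:benes}
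For every permutation $\pi$ of the subsets of $\{1,\dots,m\}$, one can find in time $2^{\Oh(m)}$ permutations $\pi_0,\dots,\pi_{2m}$ such that $\pi_0$ is the identity, $\pi_{2m}=\pi$, and $\pi_{i-1}(A)$ and $\pi_i(A)$ differ in at most one element for all $i$ and $A$.
\end{proposition}

\begin{lemma}\label{lem:disjoint}
Given a sparse formula on $\nu$ variables, one can find in polynomial time
\begin{itemize}
\item a bipartite graph $J'$ obtained from the variable--clause incidence multigraph by replacing each edge with a path of length at least four, and
\item a set $L$ of size $\log_2\nu+\Oh(\log\log\nu)$ and nonempty sets $\lambda(v)\subseteq L$ for $v\in V(J')$,
\end{itemize}
such that $uv\in E(J')$ if and only if $\lambda(u)\cap\lambda(v)=\emptyset$.
\end{lemma}

\begin{proof}
Let $m=\lceil\log_2(3\nu)\rceil$. Give the variables distinct subsets of $\{1,\dots,m\}$, and do the same for the clauses. The incidence multigraph is bipartite and has maximum degree at most three, so its edges split into three matchings. Extend each matching to a permutation of the subsets and apply Proposition~\ref{prop:benes}. Replacing each edge with a path of length $2m$, we obtain a bipartite graph $J$ and sets $A_v\subseteq\{1,\dots,m\}$ for $v\in V(J)$. The sets of adjacent vertices differ in at most one element, and each set is used $\Oh(m)$ times.

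Greedily give each vertex one of $\Oh(m^3)$ numbers, so that distinct vertices whose sets differ in at most two elements get different numbers. The \emph{tag} of $v$ is a binary string of a fixed length $\Oh(\log m)$ that encodes this number and $|A_v|$. Let $U$ consist of $1,\dots,m$ and all triples formed by a side of $J$, a position in the tag, and a bit. Let $P_v\subseteq U$ consist of $A_v$ and the triples that spell the tag of $v$ on the side of $v$.

Suppose that $uv\in E(J)$ and $P_w\subseteq P_u\cup P_v$, where $w$ is, say, on the side of $u$. Then $w$ and $u$ have the same tag. So $A_w$ and $A_u$ are subsets of the same size of $A_u\cup A_v$, a set with at most $|A_u|+1$ elements. They differ in at most two elements, and hence $w=u$.

Obtain $J'$ by subdividing each edge of $J$ once, and let $L=U\cup\{e_1,e_2\}$ for two new elements $e_1,e_2$. Give each $v\in V(J)$ the set $P_v\cup\{e_1\}$, and give the vertex subdividing $uv$ the set $(U\setminus(P_u\cup P_v))\cup\{e_2\}$. By the previous paragraph, these sets are as required.
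\end{proof}

\begin{theorem}\label{thm:vclower}
There is a constant $\gamma$ such that, unless ETH fails, no algorithm with running time $2^{2^k/k^{\gamma}}\cdot n^{\Oh(1)}$ solves \vcroot.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:disjoint} to a sparse formula $\varphi$, and let $V_1,V_2$ be the sides of $J'$. We first express $\varphi$ as a list coloring problem on $J'$ with the color set $Z=\{\mathsf T,\mathsf F,1,2,3\}$. The list of a clause consists of the positions of its literals. On the path of an occurrence in position $i$, the neighbor of the clause gets the list $\{i,\theta\}$. Here $\theta$ is the color that this vertex receives when the path is colored alternately with $\mathsf T$ and $\mathsf F$, starting at the variable with the value that makes the literal true. All other lists are $\{\mathsf T,\mathsf F\}$. The neighbor of the clause can avoid the color $i$ exactly when the literal is true. So $J'$ has a proper list coloring if and only if $\varphi$ is satisfiable.

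Construct a graph $H_0$ on $V(J')\cup L\cup Z$ and some further vertices as follows.
\begin{itemize}
\item Join each $v\in V(J')$ to $\lambda(v)$.
\item Add a clique of ten vertices $c_{z,i}$, for $z\in Z$ and $i\in\{1,2\}$. Join $c_{z,i}$ to $z$ and to the vertices of $V_i$ whose lists contain $z$.
\item Add a vertex $y$ joined to $L$, to $Z$ and to this clique.
\item Add a vertex $d$ joined to $Z$, and attach two tails to $d$.
\end{itemize}
Let $G$ be $H_0^2$ together with all edges between $d$ and $V(J')$, and let $k=|L|+17$.

Suppose that $J'$ has a proper list coloring. Obtain $H$ from $H_0$ by joining each $v\in V(J')$ to its color $z$. This puts $v$ at distance two from $d$, and it creates no other new pair at distance at most two. Indeed, in $H_0$ the vertex $v$ is already within distance two of $z$, of $y$, of the whole clique, and of all vertices of its own color. Also, $z$ reaches all $H_0$-neighbors of $v$ through $y$. Thus $H^2=G$. The sets $L$ and $Z$, the clique, and the two tail vertices adjacent to $d$ form a vertex cover of $H$ of size $k$.

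Conversely, let $H$ be any square root of $G$. By Lemma~\ref{lem:tails} applied to $d$, each $v\in V(J')$ has an $H$-neighbor in $Z$. Take one as the color of $v$. It is in the list of $v$, since this list equals $N_G(v)\cap Z$. Adjacent vertices of $J'$ are nonadjacent in $G$, so they get different colors.

Since $k=\log_2\nu+\Oh(\log\log\nu)$, we have $2^k/k^\gamma=o(\nu)$ for a large enough constant $\gamma$. The theorem follows from Proposition~\ref{prop:eth}.
\end{proof}

\section{Conclusion}

Under ETH, the optimal dependence on $k$ for \dpq{} is $2^{\Theta(\sqrt{k}\,2^k)}$. The two bounds meet for the same reason: an antichain of labels can have $\Theta(2^k/\sqrt{k})$ members, and assigning each of them to a vertex costs $\Theta(k)$ bits.

For \vcroot{} we have only located the exponent between $2^k/k^{\Oh(1)}$ and $(1+o(1))2^k$. Lemma~\ref{lem:generators} suggests asking whether this problem can be solved in time $2^{\Oh(2^k/\sqrt{k})}\cdot n^{\Oh(1)}$. It would also be interesting to find the exact exponent when the components of $H-S$ may have three vertices, where the extension of a core is no longer a matching problem.

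\end{document}
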